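# Response-aware equilibria from a level set of market shares

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaudhury, Garg, Huang and Sharma proved that every budget-constrained pricing game with a continuous allocation rule has a κ-approximate response-aware rational equilibrium (RARE). Their proof nests one Knaster–Kuratowski–Mazurkiewicz (KKM) argument inside another and uses a third for very large deviations. We give a short proof of the full theorem based on a dimension count. There are $m$ prices but only $m-1$ independent market shares, so some level set of the shares stretches across an entire simplex of prices. The equilibrium is a point where this level set meets the base of the simplex. Very large deviations have an explicit response. Apart from elementary analysis, we use only Sperner's lemma.

## 1. The theorem

There are $n\ge1$ buyers and $m\ge2$ sellers, each selling one divisible good. Buyer $i$ has a budget $b_i>0$ and a continuous, strictly monotone utility $u_i$ on $[0,1]^m$. No concavity is assumed. Put $B=\sum_i b_i$, and define $\nu$, $\beta$ and $F$ as follows.

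| Goods | $\nu$ | $\beta$ | $F(w)$ |
|---|---|---|---|
| rivalrous | $1$ | $B$ | $\min(B,w)$ |
| non-rivalrous | $n$ | $\min_i b_i$ | $\sum_i\min(b_i,w)$ |

Let $\kappa=B/(\nu\beta)$. Thus $\kappa=1$ for rivalrous goods and $\kappa=b_{\rm avg}/b_{\min}$ for non-rivalrous goods. In both cases $F$ is continuous and nondecreasing, with $F(w)=\nu w$ for $w\le\beta$ and $F(w)=B$ for $w\ge B$.

For an allocation $x\in[0,1]^{n\times m}$, let $X_k=\sum_i x_{ik}$ be the amount of good $k$ sold. The allocation is *feasible* at prices $q\in\mathbb R^m_{\ge0}$ if $q\cdot x_i\le b_i$ for all $i$ and $X_k\le\nu$ for all $k$. A *demand* is a feasible allocation that is Pareto optimal for the buyers. For non-rivalrous goods the supply constraint is vacuous, so this says that each buyer buys a best affordable bundle.

Seller $k$ earns $R_k=q_kX_k\le\nu q_k$. An *allocation rule* selects a demand for every $q$, and we then write $R_k(q)$.

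Call constants $\rho_j>0$, $\sigma_j\ge\rho_j/\nu$ and $L_j\ge\max(B,\sigma_j)$, for $j\in[m]$, *admissible* if the following hold for all prices and demands:

- **Security.** If $q_j=\sigma_j$, then $R_j\ge\rho_j$.
- **Overpricing.** If $q_j>L_j$ and $\max_{k\ne j}q_k=B$, then $R_j\le\rho_j/(2\kappa)$.

These are the parameters of [1, §4.3].

**Theorem** ([1, Theorem 1]). *Admissible constants exist. For any such constants and any continuous allocation rule, there are prices $p$ with*

$$\sum_j p_j=\beta,\qquad p_j\ge\beta\rho_j/B\quad\text{for all }j,$$

*and with the following property. For every seller $j$ and every deviation $t\ge0$, there are prices $q$ with $q_j=t$ and $p_k\le q_k\le L_k$ for $k\ne j$, such that*

$$R_j(q)\le\kappa\nu p_j=\kappa R_j(p),\qquad R_k(q)\ge\nu p_k\ge R_k(t,p_{-j})\quad(k\ne j).$$

So every deviation has a response that costs no responder anything and holds the deviator to $\kappa$ times her original revenue. That is, $p$ is a $\kappa$-RARE. Its total revenue is $\nu\beta=B/\kappa$, which gives [1, Corollary 1].

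## 2. Previous work and what is new

The theorem is due to Chaudhury, Garg, Huang and Sharma [1], and theirs is the only earlier proof I know. I keep several of their ideas:

- the parameters $\nu,\beta,\kappa$ and the normalization $\sum_jp_j=\beta$;
- responses that preserve market shares;
- the use of security to bound $p_j$ from below.

None of their lemmas is assumed. What is new is a simpler replacement for each of the three parts of their proof.

| Task | Proof in [1] | Proof here |
|---|---|---|
| Find $p$ and answer bounded deviations | An inner KKM argument (Lemmas 2, 3) verifies the covering condition of an outer one (Lemma 4). The outer sets are defined by a $\forall\exists$ condition and must be proved closed. | One application of Sperner's lemma to the market-share map. Its only hypothesis is continuity. |
| Answer large deviations | A third KKM argument (Lemma 7) | The explicit response (4) |
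| Obtain total revenue, security and overpricing | Three separate arguments and a uniform utility estimate (Observation 2, Lemmas 5, 6, 11) | One limit lemma |

Sections 3–5 construct admissible constants and prove the theorem for them, with one topological step in total. The theorem can also be read as allowing arbitrarily prescribed admissible constants, and I have stated it that way. Section 6 supplies the one extra paragraph needed for that reading, which uses Sperner's lemma again.

I claim no new topology. Lemma 1 below is a variant of the classical covering-dimension results [5, 7]. Karasev [4, Theorem 1.1 with $r=2$] shows that a continuous map from an $m$-simplex to $\mathbb R^{m-1}$ has a level set meeting every facet. Dybowski and Górka [2] prove a connected analogue for the cube by colouring a lattice. The proof below combines the shifted grids of dimension theory (see [6]) with the labelling from the Hochberg–McDiarmid–Saks argument [3] that the game of Y cannot end in a draw.

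## 3. A level set that crosses the simplex

**Sperner's lemma** [7]. *Triangulate a $d$-simplex with facets $T_0,\dots,T_d$. Label the vertices by $0,\dots,d$ so that no vertex on $T_i$ has label $i$. Then some cell carries all $d+1$ labels.*

Given numbers $L_j$ with $\sum_jL_j>\beta$, consider the $m$-simplex

$$T=\Big\{y\in\mathbb R^m:\ \sum_j y_j\ge\beta,\ \ y_j\le L_j\text{ for all }j\Big\}.$$

Negative coordinates are allowed. The facets of $T$ are the base $T_0$, where $\sum_j y_j=\beta$, and the facets $T_j$, where $y_j=L_j$.

**Lemma 1.** *Let $f:T\to\mathbb R^{m-1}$ be continuous. There is $p\in T_0$ such that, for every $j\in[m]$ and $t\in[p_j,L_j]$, some $y\in T$ has $y_j=t$ and $f(y)=f(p)$.*

*Proof.* Fix $\varepsilon>0$. Triangulate $T$ so finely that every coordinate of $y$ and of $f(y)$ changes by less than $\varepsilon$ along each edge. At a vertex $v$, the $m-1$ integers $\lfloor f_k(v)/\varepsilon\rfloor$ miss some residue modulo $m$. Colour $v$ with such a residue. A *cluster* is a connected component of the graph induced by one colour.

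*The map $f$ is nearly constant on each cluster.* Along a path in the cluster, $\lfloor f_k/\varepsilon\rfloor$ moves in steps of at most one and avoids a fixed residue class. It therefore stays between two consecutive members of that class. So each $f_k$ varies by less than $m\varepsilon$ on the cluster.

*Some cluster meets every facet.* Otherwise, choose for each cluster a facet that it misses, and label all its vertices with the index of that facet. Sperner's lemma gives a cell with $m+1$ different labels. But there are only $m$ colours, so two vertices of this cell share a colour. They are adjacent, so they share a cluster and hence a label, a contradiction.

Take a cluster meeting every facet, and a vertex $p^\varepsilon$ of it on $T_0$. Let $\varepsilon\to0$ along a sequence for which $p^\varepsilon$ converges to some $p\in T_0$.

Now fix $j$ and $t\in[p_j,L_j]$. Walk inside the cluster from $p^\varepsilon$ to $T_j$, and let $y^\varepsilon$ be the first vertex whose $j$th coordinate is at least $t$. Then

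$$t\le y^\varepsilon_j\le\max(p^\varepsilon_j,\ t+\varepsilon),\qquad \|f(y^\varepsilon)-f(p^\varepsilon)\|_\infty<m\varepsilon .$$

Any limit point $y$ of the $y^\varepsilon$ has $y_j=t$ and $f(y)=f(p)$. ∎

## 4. Demand at extreme prices

The next lemma says that, in the limit, free goods sell out and infinitely expensive goods can be ignored.

**Lemma 2.** *Let $x^r$ be a demand at prices $q^r$, where $x^r\to x$ and $q^r\to q\in[0,\infty]^m$. Let $S=\{k:q_k<\infty\}$. Then the limit allocation satisfies:*

*(a) $X_k=\nu$ whenever $q_k=0$;*

*(b) $\sum_{k\in S}q_kX_k=F\big(\sum_{k\in S}q_k\big)$.*

*Proof.* The budget constraints give $x_{ik}=0$ for $k\notin S$, and $q\cdot x_i\le b_i$, where inner products with $q$ are taken over $S$. Say that buyer $i$ *has room* for a good $k\in S$ if $x_{ik}<1$ and $X_k<\nu$. We claim that in this case $q_k>0$ and $q\cdot x_i=b_i$.

Suppose not. Adding a little of good $k$ to $x_i$ then gives a bundle $z\in[0,1]^m$ that respects her budget at $q$ and the supply constraints. Since $u_i(z)>u_i(x_i)$, we have $u_i(\lambda z)>u_i(x_i)$ for some $\lambda\in(0,1)$.

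Replace her bundle in $x^r$ by $\lambda z$. As $r\to\infty$, its cost tends to $\lambda\,q\cdot z<b_i$. For each good $l$ with $z_l>0$, the amount sold tends to at most $\nu-(1-\lambda)z_l<\nu$. The other amounts do not increase. For large $r$ the replacement is therefore feasible and strictly better for her, contradicting Pareto optimality. This proves the claim.

If $k\in S$ and $X_k<\nu$, then some buyer has room for $k$, so $q_k>0$. This is (a).

For (b), suppose first that goods are non-rivalrous. By the claim, each buyer either receives all of every good in $S$ or spends her whole budget. So she spends $\min(b_i,\sum_{k\in S}q_k)$. If goods are rivalrous, either every good in $S$ sells out, or every buyer has room and spends her whole budget. So total spending is $\min(B,\sum_{k\in S}q_k)$. ∎

We use three consequences, each valid for all demands.

- **(D1)** Total revenue is $F(\sum_kq_k)$. In particular, if $\sum_kq_k\le\beta$, then $R_k=\nu q_k$ for all $k$.
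- **(D2)** There is $\sigma\in(0,B]$ such that $q_k=\sigma$ implies $X_k\ge\nu/2$.
- **(D3)** For all $\eta,M>0$ there is a threshold $M'\ge M$ with the following property. If the goods in a set $S$ cost at most $M$ each and all other goods cost at least $M'$, then
$$\sum_{k\in S}R_k\ge F\Big(\sum_{k\in S}q_k\Big)-\eta .$$

Statement (D1) is (b) for a constant sequence. If (D2) or (D3) failed, take counterexamples with $\sigma=B/r$ or $M'=M+r$, for $r=1,2,\dots$. Pass to a subsequence on which $k$ or $S$ is fixed and which converges in the compact space $[0,\infty]^m\times[0,1]^{n\times m}$. Its limit contradicts (a) or (b), respectively.

## 5. Proof of the theorem

### The constants

Take $\sigma$ from (D2), and put

$$\rho=\frac{\nu\sigma}{2},\qquad \delta=\frac{\beta\rho}{mB}.$$

Apply (D3) twice with $\eta=\nu\delta$. Let $H$ be a threshold for $M=B$, and let $L$ be a threshold for $M=H$. Then $B\le H\le L$, and

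$$q_j\ge L\ \text{ and }\ B\le\max_{k\ne j}q_k\le H\quad\Longrightarrow\quad R_j\le\nu\delta, \tag{1}$$

because the other sellers earn at least $B-\nu\delta$ out of a total of $B$. Since $\nu\delta=\rho/(m\kappa)\le\rho/(2\kappa)$, (D2) and (1) show that $(\rho_j,\sigma_j,L_j)=(\rho,\sigma,L)$ is admissible.

### The prices

For $y\in T$, let $y^+$ be $y$ with its negative coordinates replaced by $0$. By (D1), total revenue at $y^+$ lies between $\nu\beta$ and $B=\kappa\nu\beta$. So the market shares

$$s_k(y)=\frac{R_k(y^+)}{\sum_l R_l(y^+)}$$

are continuous on $T$. They sum to one, so the first $m-1$ of them determine the last. Lemma 1 gives $p$ with $\sum_jp_j=\beta$ such that

$$\text{for all } j \text{ and } t\in[p_j,L_j],\ \text{ some } y\in T \text{ has } y_j=t \text{ and } s(y)=s(p). \tag{2}$$

If $p_j\le\sigma_j$, take $t=\sigma_j$ in (2). Security gives $s_j(p)\ge\rho_j/B>0$, and hence $p_j>0$, since a free good earns nothing. Thus every coordinate of $p$ is positive. By (D1), $R_j(p)=\nu p_j$ and $s(p)=p/\beta$.

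The lower bound on $p_j$ follows. If $p_j\le\sigma_j$, then $p_j=\beta s_j(p)\ge\beta\rho_j/B$. Otherwise $p_j>\sigma_j\ge\rho_j/\nu\ge\beta\rho_j/B$.

### The responses

Let seller $j$ deviate to $t$. It suffices to find $q$ with $q_j=t$ and

$$R_j(q)\le\kappa\nu p_j,\qquad R_k(q)\ge\nu p_k\ \text{ and }\ q_k\le L_k\quad(k\ne j). \tag{3}$$

The remaining assertions, $q_k\ge p_k$ and $R_k(t,p_{-j})\le\nu p_k$, then hold because no seller earns more than $\nu$ times her price.

**Case $t<p_j$.** Keep $q_{-j}=p_{-j}$. By (D1), every seller earns exactly $\nu$ times her price, which gives (3).

**Case $p_j\le t\le L_j$.** Take $q=y^+$, with $y$ from (2). Every seller $k$ receives the fraction $p_k/\beta$ of a total between $\nu\beta$ and $\kappa\nu\beta$. Hence $\nu p_k\le R_k(q)\le\kappa\nu p_k$ for all $k$, which gives (3).

**Case $t>L_j=L$.** One responder charges $H$, and the others raise their prices slightly. Precisely, pick any $h\ne j$, let $S=[m]\setminus\{j,h\}$ (possibly empty), and set

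$$q_h=H,\qquad q_k=p_k+\delta\quad(k\in S). \tag{4}$$

Since $p_j\ge\beta\rho/B=m\delta$,

$$\sum_{k\in S}q_k=\beta-p_h-p_j+(m-2)\delta\le\beta-p_h-\delta .$$

So the goods in $S$ cost at most $B$, and $\max_{k\ne j}q_k=H\le L$. We check the revenues.

- By (1), the deviator earns $R_j\le\nu\delta\le\nu p_j$.
- Both goods outside $S$ cost at least $H$. By the choice of $H$, we get $\sum_{k\in S}(\nu q_k-R_k)\le\nu\delta$. Each term is nonnegative, so $R_k\ge\nu q_k-\nu\delta=\nu p_k$ for every $k\in S$.
- Total revenue is $B\ge\nu\beta$, and seller $h$ receives the rest of it:
$$R_h\ge\nu\beta-\nu\delta-\nu(\beta-p_h-\delta)=\nu p_h .$$

This gives (3) and proves the theorem for the constants $(\rho,\sigma,L)$. ∎

## 6. Arbitrarily prescribed constants

The construction of $p$ and the first two cases used only admissibility. For arbitrary admissible constants, replace the last case by the following short form of the argument in [1, Lemma 7].

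Let $t>L_j$. For $\theta$ in the standard simplex indexed by the responders, set $q_j=t$ and $q_{-j}=B\theta/\max_k\theta_k$. Overpricing gives $R_j\le\rho_j/(2\kappa)\le\nu p_j$. The responders therefore earn at least $B-\nu p_j\ge\sum_{k\ne j}\nu p_k$ together. So some responder $k$ has $R_k\ge\nu p_k>0$, and necessarily $\theta_k>0$. Label $\theta$ with such a $k$. By Sperner's lemma, every triangulation has a fully labelled cell. At a limit point of such cells, as the mesh tends to zero, continuity gives $R_k\ge\nu p_k$ for every responder. Since $q_k\le B\le L_k$, this is (3). ∎
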